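\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newcommand{\db}{\overline\partial}
\newcommand{\ol}{\overline}
\newcommand{\g}{\mathfrak g}
\newcommand{\C}{\mathbb C}
\newcommand{\Lie}{\mathcal L}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\tn}[1]{\lvert#1\rvert_{\rm tr}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\re}{Re}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{ass}[theorem]{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title[$G$-equivariant index theorems]{Index theorems for compact group actions on complex manifolds with boundary}
\author{Claude}
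\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a compact Lie group $G$ act holomorphically on a compact complex manifold $\ol M$ with smooth boundary $X$. The $\db$-Neumann problem is coercive on all isotypic components exactly when the action is transversal on $X$. Under this condition alone, we compute the Euler characteristic of every isotypic component of the Dolbeault cohomology. The character is an interior integral of characteristic forms plus a local boundary integral. For every irreducible representation that is nontrivial on the identity component, we also give a formula involving only $X$. For $G=S^1$, this extends the index theorem of Hsiao, Huang, Li and Shao from large weights to all weights, and shows that their reduction to the boundary holds for every $m\geq1$. This threshold is optimal.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the main results}

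\subsection{Introduction}
Let $\ol M$ be a compact complex manifold of dimension $n$ with smooth boundary $X$. Its Dolbeault groups are usually infinite dimensional, so it has no Riemann--Roch number. Hsiao, Huang, Li and Shao \cite{HHLS} showed that a symmetry can restore one. If a circle acts holomorphically, and positively transversally on a connected boundary, then each Fourier component $H^q_m(\ol M)$ is finite dimensional. They proved that the Euler characteristics of the Fourier components of Dolbeault and Kohn--Rossi cohomology satisfy
\begin{equation}\label{e-old}
\chi_m(\ol M)=\chi_{b,m}(X),\qquad m\geq m_0,
\end{equation}
where $m_0$ depends on $M$ and is not explicit. Their index formula \cite[Theorem 1.4]{HHLS} combines \eqref{e-old} with \cite{CHT}. They suggest two further problems: to find a formula for small $m$ with an integral over $M$, and to treat general compact groups. We solve both, with no Levi or K\"ahler condition. We do not consider their Morse inequalities.

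In \cite{HHLS}, \eqref{e-old} comes from an isomorphism with a boundary complex in each degree, constructed with the Poisson operator. We work with the index directly. We add to the Dolbeault--Dirac operator a large multiple of Clifford multiplication by a vector field tangent to the orbits. Under the $\db$-Neumann condition, the resulting boundary term is scalar, and transversality makes it positive (Lemma~\ref{l-green}). The index then localizes at the zeros of the vector field. Different vector fields give the different formulas below.

This deformation goes back to Witten and was developed by Tian and Zhang \cite{TZ98}, Paradan \cite{Pa} and Braverman \cite{Br}. On manifolds with boundary it was used in \cite{TZ99,MZ14} with Atiyah--Patodi--Singer conditions. In particular, Ma and Zhang \cite{MZ14} identify the APS index of the strongly deformed operator with a transversal index in the sense of Atiyah \cite{At}. We identify that transversal index with the Euler characteristic of the undeformed Dolbeault complex.

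On the boundary side, Boutet de Monvel, Leichtnam, Tang and Weinstein \cite{BLTW} study an equivariant Toeplitz index on contact manifolds, defined modulo finite dimensional representations. Fitzpatrick \cite{Fi} computes the character of the tangential operator on a closed almost CR manifold. Our boundary term is a half-line version of his integral. Other related results are the Lefschetz formulas in \cite{DF,Ja}, the equivariant index of Fredholm Toeplitz operators \cite{GvE}, and the study of invariant Bergman kernels in \cite{HHLS2}.

\subsection{Main results}
Let $M$ be a relatively compact open set with smooth boundary $X$ in a complex manifold $(M',J)$ of dimension $n$. Let a compact Lie group $G$ act holomorphically on $M'$ and preserve $M$. None of $G$, $M$, $X$ need be connected. Let $E$ be an equivariant holomorphic vector bundle of positive rank on $M'$. We omit $E$ from the notation when it is the trivial line bundle with trivial action. For a finite dimensional representation $V$ of $G$, put
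\[
\Omega^{0,q}_V(\ol M,E)=\Omega^{0,q}(\ol M,E\otimes V)^G,
\]
the forms being smooth up to $X$. Let $H^q_V(\ol M,E)$ be the cohomology of $\db$ on these spaces. For $G=S^1$ and the character $V=\C_m$ of weight $m$, this is the group $H^q_m(\ol M,E)$ of \cite{HHLS}.

Fix an invariant defining function $\rho$, negative on $M$, and an invariant inner product on the Lie algebra $\g$. Write $\xi_M(x)=\frac d{dt}e^{t\xi}x|_{t=0}$ for $\xi\in\g$. Define a one-form $\theta$ and an equivariant map $\mu:\ol M\to\g$ by
\[
\theta=-d\rho\circ J=i(\db-\partial)\rho,\qquad \langle\mu,\xi\rangle=\theta(\xi_M).
\]
Then $HX=TX\cap\ker\theta$ is the complex tangent bundle of $X$.

\begin{ass}\label{a}
The action is transversal on $X$: the map $\mu$ has no zero on $X$. Equivalently, $T_xX=H_xX+T_x(Gx)$ for all $x\in X$.
\end{ass}

\begin{theorem}\label{t-finite}
Assumption~\ref{a} holds if and only if, for each irreducible $V$, there is a constant $C_V$ such that
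\begin{equation}\label{e-coercive}
\norm u_1\leq C_V(\norm{\db u}+\norm{\db^*u}+\norm u),\qquad u\in\Omega^{0,\bullet}_V(\ol M,E)\cap{\rm Dom}\,\db^*.
\end{equation}
In that case all the groups $H^q_V(\ol M,E)$ are finite dimensional.
\end{theorem}

From now on Assumption~\ref{a} is in force unless we say otherwise. Put
\[
\chi_V(\ol M,E)=\sum_{q=0}^n(-1)^q\dim H^q_V(\ol M,E),\qquad
\Theta=\sum_{V\text{ irreducible}}\chi_V(\ol M,E)\tr_{V^*}.
\]
Thus $\Theta$ is the formal character of the Dolbeault cohomology.

For an equivariant bundle with invariant Hermitian connection $\nabla$, and $Y\in\g$, write $R(Y)=\frac i{2\pi}\nabla^2+\nabla_{Y_M}-\Lie_Y$, where $\Lie_Y$ is the Lie derivative. Let $g\in G$. Its fixed set $\ol M{}^g$ is a complex manifold with boundary $X^g$. Denote its normal bundle by $\mathcal N$. For small $Y$ in the centralizer $\g^g$, set
\[
\mathcal A_g(Y)=\det\Bigl(\frac{R^{T^{1,0}M^g}(Y)}{1-e^{-R^{T^{1,0}M^g}(Y)}}\Bigr)
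\frac{\tr(g\,e^{R^E(Y)})}{\det(1-g^{-1}e^{-R^{\mathcal N}(Y)})}.
\]
Our first main result covers every representation.

\begin{theorem}\label{t-index}
Let $\kappa(x)=(\mu(x))_M(x)$, and let $c$ be Clifford multiplication on $T^{*0,\bullet}M\otimes E$. Then $\Theta$ is the index of the transversally elliptic symbol $c(\zeta-\kappa(x))$, $\zeta\in T^*_xM$. In particular, $\Theta$ is a distribution on $G$. For every $g\in G$,
\begin{equation}\label{e-index}
\Theta(ge^Y)=\int_{M^g}\mathcal A_g(Y)+\int_0^\infty\!\Bigl(\int_{X^g}\theta\wedge e^{t(d\theta-2\pi i\langle\mu,Y\rangle)}\wedge\mathcal A_g(Y)\Bigr)dt
\end{equation}
as generalized functions of $Y$ near $0$ in $\g^g$.
\end{theorem}

For $x\in X^g$, the vector $\mu(x)$ is a nonzero element of $\g^g$. Hence the $t$-integral converges after pairing with a test function of $Y$. The restrictions \eqref{e-index} determine the central distribution $\Theta$, and so all the numbers $\chi_V$.

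We next extend \eqref{e-old} to $G$. Let $V$ be irreducible and nontrivial on the identity component $G^0$. Let $\lambda\neq0$ be a highest weight of $V|_{G^0}$, regarded as an element of $\g$. The orbit $O={\rm Ad}(G)\lambda$ carries a Borel--Weil bundle $L$ with $H^0(O,L)=V$. Give the cone $\hat X=(0,\infty)\times X$ an invariant almost complex structure that extends $J|_{HX}$ and satisfies $\theta(J\partial_t)>0$. Consider
\[
v_\lambda:\hat X\times O\to\g,\qquad v_\lambda(t,x,\eta)=t\mu(x)-\eta.
\]
We will see that the vector field generated by $v_\lambda$ has a compact zero set $Z$, in which $Z_0=v_\lambda^{-1}(0)$ is open and closed. Using the localized index $Q$ recalled in Section~\ref{s-Q}, define
\[
I_V(X,E)=Q(E\boxtimes L,v_\lambda;Z),\qquad RR_V(X_\lambda,E)=Q(E\boxtimes L,v_\lambda;Z_0).
\]
Both integers are defined by boundary data. The second is the Riemann--Roch number, in the sense of \cite{Pa,PV19}, of the reduced space
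\[
X_\lambda=Z_0/G=\{x\in X;\ \mu(x)\in\mathbb R_{>0}\lambda\}/G_\lambda.
\]
It is zero if $X_\lambda$ is empty. If $\lambda$ is a regular value of $t\mu$, it is the index of the induced Dirac operator on the orbifold $X_\lambda$.

\begin{theorem}\label{t-boundary}
Let $V$ and $\lambda\neq0$ be as above.
\begin{enumerate}
\item We have $\chi_V(\ol M)=I_V(X)$. More generally, $\chi_V(\ol M,E)=I_V(X,E)$ if, at each zero $x$ of $\lambda_M$ in $\ol M$, every eigenvalue $i\nu$ of $\lambda$ on $E_x$ satisfies $\nu>-|\lambda|^2$. For given $E$, this excludes only finitely many $V$.
\item If $G^0$ is abelian, or $X$ is weakly pseudoconvex, or the action on $X$ is locally free, then $\chi_V(\ol M)=RR_V(X_\lambda)$.
\item For arbitrary $G$, $X$ and $E$, we have $\chi_V(\ol M,E)=RR_V(X_\lambda,E)$ when $\lambda$ is sufficiently large on a fixed ray.
\end{enumerate}
\end{theorem}

For connected $G$, two fillings of the same cooriented CR $G$-manifold therefore have the same $\chi_V$ for every nontrivial irreducible $V$. This is a boundary counterpart of the classical rigidity of the Todd genus \cite{Ko}.

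For $G=S^1$ the interior contribution is explicit. Let $T$ generate the action, and write $X=X_+\sqcup X_-$ according to the sign of $\theta(T)$. For a component $F$ of the fixed set, let $a_j\neq0$ be the weights on its normal bundle and $x_j$ the corresponding Chern roots. Let $E_{F,k}\subset E|_F$ be the subbundle of weight $-k$. Define the rational function
\begin{equation}\label{e-Phi}
\Phi(z)=\sum_F\Phi_F(z),\qquad
\Phi_F(z)=\int_F\Td(F)\frac{\sum_kz^k\ch(E_{F,k})}{\prod_j(1-z^{a_j}e^{-x_j})}.
\end{equation}
Write $[z^m]_0$ and $[z^m]_\infty$ for the coefficient of $z^m$ in the Laurent expansion at $0$ and at $\infty$.

\begin{theorem}\label{t-circle}
For $G=S^1$ and every $m\in\mathbb Z$,
\[
\chi_m(\ol M,E)=\chi_{b,m}(X_+,E)+[z^m]_\infty\Phi=\chi_{b,m}(X_-,E)+[z^m]_0\Phi.
\]
\end{theorem}

In \cite{HHLS} one has $X=X_+$. The equality $\chi_m(\ol M,E)=\chi_{b,m}(X,E)$ then holds precisely when $[z^m]_\infty\Phi=0$.

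\begin{corollary}\label{c}
Suppose that $X=X_+$, and normalize $\theta(T)=1$ on $X$. For every $m\geq1$,
\begin{equation}\label{e-kawasaki}
\chi_m(\ol M)=\chi_{b,m}(X)=\frac1{2\pi}\sum_{g\in S^1}g^m\int_{X^g}\theta\wedge e^{m\,d\theta/2\pi}\wedge\Td_g(T^{1,0}X).
\end{equation}
For every $m<0$ we have $\chi_m(\ol M)=0$. Finally,
\begin{equation}\label{e-zero}
\chi_0(\ol M)=\chi_{b,0}(X)+\sum_{F:\ \text{all }a_j<0}\int_F\Td(F).
\end{equation}
\end{corollary}

The sum in \eqref{e-kawasaki} is finite. The form $\Td_g(T^{1,0}X)$ is $\Td(T^{1,0}X^g)/\det(1-g^{-1}e^{-R^{\mathcal N}(0)})$, computed with invariant connections satisfying $\nabla_T=\Lie_T$.

We close this section with examples that show the limits of these statements. Below, $\mathbb D$ is the unit disc.

\smallskip
(I) \emph{The terms $g\neq1$ in \eqref{e-kawasaki} are needed.} For the ball in $\C^2$ with weights $(1,2)$, Theorem~\ref{t-circle} gives $\chi_m=\lfloor m/2\rfloor+1$ for $m\geq0$. The integral stated in \cite[Theorem 1.4]{HHLS} is the term $g=1$, a polynomial in $m$. So that formula has to be supplemented when the action on $X$ is not free. The identity \eqref{e-old} is unaffected. Contributions of singular strata also appear in \cite{CHT2}.

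\smallskip
(II) \emph{The threshold $m_0=1$ is optimal.} Let $\Sigma$ be a closed oriented surface of genus $h\geq2$ and curvature $-1$. Its product with the unit sphere $S^2$ is conformally flat, so the twistor space $M'$ of $\Sigma\times S^2$ is a compact complex threefold \cite{AHS}. Rotation of $S^2$ acts holomorphically on $M'$. Over each point of $\Sigma\times\{\text{poles}\}$ it fixes exactly two complex structures $\pm j$. The tangent space of $M'$ at $j$ is $T^{1,0}_j\oplus\Lambda^2T^{1,0}_j$. Hence the fixed set consists of four copies of $\Sigma$, two with normal weights $(1,1)$ and two with $(-1,-1)$.

Let $M$ be the complement of a thin closed invariant tube around one of the latter. Then $X$ is connected and the action on $X$ is free. The field $JT$ points out of the tube, so $\theta(T)>0$. All hypotheses of \cite{HHLS} hold, and \eqref{e-zero} gives
\[
\chi_0(\ol M)-\chi_{b,0}(X)=1-h\neq0.
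\]
The disc bundle over $X/S^1$ has the same boundary, and for it the difference is zero. Thus $\chi_0$ is not determined by $X$.

\smallskip
(III) \emph{There is no universal threshold in a single degree.} We use solvmanifolds of Nakamura type. Let $\phi=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ act on $A=(\C/\mathbb Z[i])^2$. Choose a constant $(0,1)$-form $\gamma\neq0$ with $\phi^*\gamma=b\gamma$, where $b=(3+\sqrt5)/2$. For $k\geq1$, let $N_k$ be the quotient of $\C^*\times A$ by $(w,a)\mapsto(b^{-1/k}w,\phi a)$. The $\db$-closed form $w^k\gamma$ descends to $N_k$. It has weight $k$ under rotation of $w$, and it is not $\db$-exact, even on a fibre $A$.

Let $M=N_k\times\mathbb D$, with the diagonal action. Hodge theory on $N_k$ gives $H^1_m(\ol M)=\bigoplus_{j\leq m}H^1_j(N_k)$. Restriction to $N_k\times\{1\}$ gives $H^1_{b,m}(X)=H^1(N_k)$. Hence $\dim H^1_m(\ol M)<\dim H^1_{b,m}(X)$ for all $m<k$, although these manifolds $M$ are all equivariantly diffeomorphic.

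\smallskip
(IV) \emph{Without Assumption~\ref{a} there is no local formula, even when the cohomology is finite dimensional.} Let $M=\mathbb D\times(\C/\mathbb Z[i])\times\mathbb P^1$, with coordinates $z,w$ on the first two factors, and let $S^1$ rotate $\mathbb P^1$. For $a\in\{0,2\}$, let $E_a$ be the trivial Hermitian line bundle with the operator $\db+(z-a)d\ol w\wedge$. The factor $\mathbb P^1$ does not affect the cohomology. Since $|z-a|\leq3<\pi$, the operator $\partial_{\ol w}+z-a$ is invertible on smooth functions of mean zero in $w$. It also commutes with $\partial_{\ol z}$.

The cohomology is therefore the kernel and cokernel of multiplication by $z-a$ on the holomorphic functions in $C^\infty(\ol{\mathbb D})$. So $\Theta=-1$ for $a=0$ and $\Theta=0$ for $a=2$. But $e^{2(\ol w-w)}$ gives local equivariant unitary holomorphic isomorphisms between $E_0$ and $E_2$. No integral of locally defined densities can distinguish the two cases.

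\smallskip
(V) \emph{In general $I_V(X)$ cannot be replaced by $RR_V(X_\lambda)$.} Let $G=U(2)$, and let $M$ be the complement in $\mathbb P^2$ of the closed unit ball. Theorem~\ref{t-circle}, applied to the centre, gives $\chi_{-2}(\ol M)=\chi_{b,-2}(S^3)=-1$. This number is $\sum\chi_V(\ol M)\dim V$, summed over the irreducible $V$ of central weight $-2$. On $X$ the matrix $\mu(x)$ has rank one. Among these $V$, therefore, $X_\lambda$ is nonempty only for $\lambda=(0,-2)$, where $\dim V=3$. Since $3$ does not divide $-1$, some $V$ with $X_\lambda=\emptyset$ has $\chi_V(\ol M)\neq0$.

\section{Preliminaries}

\subsection{Some standard notations}
All metrics and connections are invariant. We identify tangent and cotangent vectors by the metric. We write $\norm\cdot$, $\norm\cdot_1$ and $\norm\cdot_X$ for the $L^2$ norm, the Sobolev norm of order one, and the $L^2$ norm on $X$.

Let $N$ be an almost Hermitian $G$-manifold and $E$ an equivariant Hermitian bundle on it. Put $S=T^{*0,\bullet}N\otimes E$, graded by parity. For a $(0,1)$-form $\gamma$, let $\gamma^\wedge$ be exterior multiplication and $\gamma^{\wedge,*}$ its adjoint. A real covector $\zeta$ acts on $S$ by
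\[
c(\zeta)=\sqrt2\,\bigl((\zeta^{0,1})^\wedge-(\zeta^{0,1})^{\wedge,*}\bigr),\qquad c(\zeta)^2=-|\zeta|^2.
\]
The Lie derivative is $\Lie_\xi u(x)=\frac d{dt}e^{-t\xi}u(e^{t\xi}x)|_{t=0}$. The operator $\nabla_{\xi_N}-\Lie_\xi$ has order zero. At a zero of $\xi_N$, it is the action of $\xi$ on the fibre.

Fix an orthonormal basis $(\xi_k)$ of $\g$. To a smooth equivariant map $v=\sum v_k\xi_k:N\to\g$ we attach
\[
\kappa=\sum v_k(\xi_k)_N,\qquad \Gamma=-ic(\kappa).
\]
The endomorphism $\Gamma$ is odd and Hermitian, and $\Gamma^2=|\kappa|^2$. If $D=\sum c(e_j)\nabla_{e_j}$ is the Dirac operator of a Clifford connection, then
\begin{equation}\label{e-anti}
\begin{split}
D\Gamma+\Gamma D&=2i\sum v_k\Lie_{\xi_k}+B,\\
B&=-i\sum c(e_j)c(\nabla_{e_j}\kappa)+2i\sum v_k(\nabla_{(\xi_k)_N}-\Lie_{\xi_k}).
\end{split}
\end{equation}
Adding a term of order zero to $D$ only changes the endomorphism $B$.

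\subsection{Localized indices}\label{s-Q}
Let $Z$ be a compact invariant set that is open in the zero set of $\kappa$. On a small invariant neighbourhood of $Z$, the symbol $c(\zeta-\kappa):S^+\to S^-$ is transversally elliptic. We denote by $Q(E,v;Z)$ the multiplicity of the trivial representation in its index \cite{At}. We use the following known facts; see \cite{At,Pa,PV19}. Our $v$ is the map $-\Phi$ of \cite{PV19}.

\smallskip
(Q1) $Q$ is additive in $Z$. It is unchanged by invariant deformations of the almost complex structure, the metric and the bundle.

\smallskip
(Q2) Suppose that $v$ vanishes on $Z$ and is a submersion there, and that $G$ acts locally freely on $Z$. Along $Z$, split $TN$ into the pullback of $T(Z/G)$, the orbit directions and the normal directions. Identify the last two with $\g_\C$, using the complex structure that sends the normal vector $w$ to $(dv(w))_N$. Write $S|_Z=\Lambda\g_\C\hat\otimes S_{\rm red}$. Then $Q(E,v;Z)$ is the index of the Dirac operator of $S_{\rm red}$ on the orbifold $Z/G$.

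\smallskip
(Q3) If $G=S^1$ and $F$ is a compact fixed component, then, with $\Phi_F$ as in \eqref{e-Phi},
\[
Q(E\otimes\C_m,1;F)=[z^m]_0\Phi_F,\qquad Q(E\otimes\C_m,-1;F)=[z^m]_\infty\Phi_F.
\]

\section{The $G$-equivariant $\db$-Neumann problem}

On $\ol M$, let $D=\sqrt2(\db+\db^*)$, where $\db^*$ is the formal adjoint. Put
\[
\mathcal D=\{u\in W^1(M,S);\ (\db\rho)^{\wedge,*}u=0\text{ on }X\}.
\]
The smooth elements of $\mathcal D$ are dense in it, and they are the smooth elements of ${\rm Dom}\,\db^*$. We normalize $|d\rho|=1$ on $X$. Green's formula reads
\begin{equation}\label{e-green}
(Du,w)=(u,Dw)+\int_X\langle c(d\rho)u,w\rangle.
\end{equation}
Hence $D$ is symmetric on $\mathcal D$. Since $\db^2=0$, we also have $\norm{Du}^2=2\norm{\db u}^2+2\norm{\db^*u}^2$ there.

\begin{lemma}\label{l-green}
For every smooth equivariant $v:\ol M\to\g$ and every $u\in\mathcal D$,
\[
2\re(Du,\Gamma u)=\int_X\langle\mu,v\rangle|u|^2+\re\bigl(u,(D\Gamma+\Gamma D)u\bigr).
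\]
\end{lemma}

\begin{proof}
Put $\gamma=-i\kappa^{0,1}$, with $\kappa$ viewed as a covector. Then $\Gamma=\sqrt2(\gamma^\wedge+\gamma^{\wedge,*})$. On $X$, the boundary condition gives $c(d\rho)u=\sqrt2\,\db\rho\wedge u$. Together with the anticommutation relations, it also gives
\[
\langle c(d\rho)u,\Gamma u\rangle=2\langle u,(\db\rho)^{\wedge,*}(\gamma^\wedge+\gamma^{\wedge,*})u\rangle=2\langle\db\rho,\gamma\rangle|u|^2.
\]
Since $\db\rho=-i\theta^{0,1}$, we have $2\re\langle\db\rho,\gamma\rangle=\theta(\kappa)=\langle\mu,v\rangle$. Now apply \eqref{e-green} with $w=\Gamma u$, add $(\Gamma u,Du)=(u,\Gamma Du)$, and take real parts.
\end{proof}

\begin{lemma}\label{l-coercive}
Put $q(u)=\norm{Du}^2+\sum_k\norm{\Lie_{\xi_k}u}^2+\norm u^2$. Then $\norm u_1^2\leq Cq(u)$ for all $u\in\mathcal D$.
\end{lemma}

\begin{proof}
We may take $u$ smooth. Lemma~\ref{l-green} with $v=\mu$, together with \eqref{e-anti}, gives $\norm u_X^2\leq Cq(u)$. In the Morrey--Kohn--H\"ormander formula \cite{FK}, the Levi form term is bounded by $C\norm u_X^2$. That formula therefore gives
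\[
\norm{\nabla^{0,1}u}^2\leq C(\norm{Du}^2+\norm u^2+\norm u_X^2)\leq C'q(u).
\]
Let $U$ be a vector field of type $(1,0)$ on $\ol M$ that is tangent to $X$. Two integrations by parts, without boundary terms, show that
\[
\norm{\nabla_Uu}^2=\norm{\nabla_{\ol U}u}^2+O(\norm u\norm u_1).
\]
Also $\norm{\nabla_\kappa u}^2\leq Cq(u)$, and $\partial\rho(\kappa)=\frac i2|\mu|^2\neq0$ on $X$. So $\kappa$, finitely many such $U$, and the fields of type $(0,1)$ span $\C T\ol M$. Thus $\norm u_1^2\leq C(q(u)+\norm u\norm u_1)$, and the last term can be absorbed.
\end{proof}

\begin{proposition}\label{p-hodge}
The operator $D$ with domain $\mathcal D^G$ is self-adjoint on $L^2(M,S)^G$ and has compact resolvent. Its kernel consists of smooth forms, and its part of degree $j$ is isomorphic to the $j$-th cohomology of $(\Omega^{0,\bullet}(\ol M,E)^G,\db)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{l-coercive}, for $f\in L^2$ there is a unique $w\in\mathcal D$ with $q(w,u)=(f,u)$ for all $u\in\mathcal D$. The form $q$ is coercive, and $\mathcal D$ is defined by requiring boundary values in a smooth subbundle. By the regularity theorem for coercive problems (see \cite[Chapter II]{FK}), $f\in W^k$ implies $w\in W^{k+2}$. The map $f\mapsto w$ commutes with $G$ and preserves degrees.

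Let $f$ be smooth and invariant. Then so is $w$, and $(Dw,Du)+(w,u)=(f,u)$ for all $u\in\mathcal D$. By \eqref{e-green}, $(D^2+1)w=f$ and $Dw\in\mathcal D$. Hence $f=(D\pm i)(D\mp i)w$ lies in $(D\pm i)\mathcal D^G$. Lemma~\ref{l-coercive} shows that $D$ is closed on $\mathcal D^G$, so it is self-adjoint. The resolvent is compact by Rellich's lemma. The regularity above shows that a solution of $D^2w=f$ in ${\rm Dom}\,D^2$ is smooth if $f$ is.

A smooth invariant $\db$-closed form $f$ can now be written as $f=h+(\db\db^*+\db^*\db)w$. Here $h\in\ker D$ and $w$ are smooth and have the degree of $f$, and $w,\db w\in\mathcal D$. Then
\[
\norm{\db^*\db w}^2=(\db\db^*\db w,\db w)=(\db f,\db w)=0.
\]
So $f-h$ is exact. Exact forms are orthogonal to $\ker D$, which finishes the proof.
\end{proof}

A harmonic $(0,n)$-form vanishes on $X$, and its conjugate Hodge dual is holomorphic. So $H^n_V=0$ if $M$ has no compact component, and our sums then agree with those of \cite{HHLS}, which stop at $n-1$.

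\begin{proof}[Proof of Theorem~\ref{t-finite}]
If Assumption~\ref{a} holds, apply Lemma~\ref{l-coercive} and Proposition~\ref{p-hodge} to $E\otimes V$.

Conversely, suppose that $\mu(p)=0$ with $p\in X$. The covector $\theta_p$ is $G_p$-invariant and annihilates $T_p(Gp)$. By the slice theorem, there is an invariant real function $\phi$ near $Gp$ with $d\phi_p=\theta_p$. The function $h=\rho+i\phi$ satisfies $\db h(p)=0$. By Frobenius reciprocity, some irreducible $V$ has $(E_p\otimes V)^{G_p}\neq0$.

Given $\varepsilon>0$, choose an invariant section $u$ of $E\otimes V$ with $u(p)\neq0$, supported where $|\db h|\leq\varepsilon$ and $|dh|\geq\frac12$. Put $u_t=e^{th}u$. As $t\to\infty$, we have $\norm{u_t}^2\geq c/t$ and $\norm{e^{th}\nabla u}^2\leq C/t$. Therefore
\[
\norm{\db u_t}\leq(\varepsilon t+O(1))\norm{u_t},\qquad \norm{u_t}_1\geq(t/2-O(1))\norm{u_t}.
\]
For small $\varepsilon$ this contradicts \eqref{e-coercive}.
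\end{proof}

\section{The deformed operator and a vanishing criterion}\label{s-W}

Let $N,E,v,Z$ be as in Section~\ref{s-Q}. Choose a compact invariant neighbourhood of $Z$, with smooth boundary, in which $\kappa$ vanishes only on $Z$. Make all data products near its boundary, and attach a half-cylinder with coordinate $y$. Multiply $v$ by a positive function that equals $1$ near $Z$ and $y$ for large $y$. We obtain a complete manifold $W$ on which $\kappa$ vanishes only on $Z$. On the end, $|\kappa|$ is comparable to $y$, so $|B|\leq C(1+|\kappa|)$ on $W$.

Let $D^W$ be the Dirac operator of a Hermitian Clifford connection that is a product on the end. Put $D^W_s=D^W+s\Gamma$ for $s>0$. This operator is essentially self-adjoint. For invariant $u$ with compact support, \eqref{e-anti} and the Lichnerowicz formula give
\begin{equation}\label{e-W}
\norm{D^W_su}^2\geq q_s(u)-C\norm u^2,\qquad
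q_s(u):=\norm{\nabla u}^2+s^2\norm{\,|\kappa|u}^2+s\re(Bu,u).
\end{equation}
Thus $D^W_s$ has compact resolvent on invariant sections. The function $sy$ is admissible in the sense of \cite{Br}. Braverman's index theorem \cite{Br} (see also \cite{MZ12}) states in this case that
\begin{equation}\label{e-braverman}
\ind\bigl(D^W_s\text{ on }L^2(W,S)^G\bigr)=Q(E,v;Z).
\end{equation}
Here the index of an odd self-adjoint operator is the graded dimension of its kernel.

Let $p\in Z$ and $\beta=v(p)$, so that $\beta_N(p)=0$. Let $ia_j$ be the eigenvalues of $\beta$ on $T^{1,0}_pN$, and let $\nu_{\max}$ be the largest eigenvalue of $-i\beta$ on $E_p$. Choose a maximal abelian subalgebra containing $\beta$, with roots $i\alpha$. Put
\begin{equation}\label{e-delta}
r(\beta)=\sum_{\alpha(\beta)<0}|\alpha(\beta)|,\qquad
\delta(p)=\sum_{a_j<0}|a_j|-r(\beta)-\nu_{\max}.
\end{equation}
For moment maps, criteria of the following kind are due to Paradan and Vergne \cite{Pa,PV19}. We give an analytic proof for arbitrary $v$, in the spirit of \cite{TZ98}.

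\begin{lemma}\label{l-vanish}
If $\delta(p)>0$ for every $p\in Z$, then $Q(E,v;Z)=0$.
\end{lemma}

\begin{proof}
Step 1. Fix $p\in Z$. Let $A$ be the skew-symmetric action of $\beta$ on $T_pN$, let $K=(\nabla\kappa)_p$, and let $K^a$ be the skew part of $K$. Write $\tn\cdot$ for the trace norm of a real endomorphism. We claim that the Hermitian part of $B_p$ satisfies
\begin{equation}\label{e-point}
\tn K+\re B_p\geq2\delta(p).
\end{equation}
Put $\mathcal C(K)=\sum c(e_j)c(Ke_j)$. The element $\beta$ acts on $T_p^{*0,\bullet}N$ as $\frac14\mathcal C(A)+\frac i2\sum a_j$. Indeed, the two operators have the same trace and the same commutators with Clifford multiplication. For a skew endomorphism $K'$, the operator $i\mathcal C(K')$ is Hermitian with norm $\tn{K'}$. For a symmetric $K'$, $\mathcal C(K')$ is a real scalar. So \eqref{e-anti} yields
\begin{equation}\label{e-B}
\re B_p\geq-\tn{K^a-A/2}-\sum a_j-2\nu_{\max}.
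\end{equation}

The map $K$ commutes with $A$, so it preserves $\ker A$ and ${\rm Im}\,A$. On $\ker A$ we have $\tn K\geq\tn{K^a}$. To treat ${\rm Im}\,A$, let $\ell(\xi)=\xi_N(p)$. By equivariance,
\[
K=A+\ell\,dv,\qquad A\ell=\ell\ad\beta,\qquad dv\,A=(\ad\beta)\,dv,\qquad dv\,\ell=-\ad\beta.
\]
Consequently $P=-\ell(\ad\beta)^{-1}dv$ is a projection of ${\rm Im}\,A$ onto $\ell([\beta,\g])\cong[\beta,\g]$. It commutes with $A$, and $K=A\Pi$ on ${\rm Im}\,A$, where $\Pi=1-P$.

Consider an eigenspace $T_w$ on which $A^2=-w^2$, with $w>0$. Relative to the range of $\Pi$ and its orthogonal complement, write $\Pi=\left(\begin{smallmatrix}1&H\\0&0\end{smallmatrix}\right)$. Then
\[
K^a-A/2=\tfrac12A(\Pi+\Pi^*-1),\qquad (\Pi+\Pi^*-1)^2={\rm diag}(1+HH^*,1+H^*H).
\]
The matrices $HH^*$ and $H^*H$ have the same nonzero eigenvalues. Hence, on $T_w$,
\[
\tn K-\tn{K^a-A/2}=\frac w2\Bigl(\tr\sqrt{1+HH^*}-\tr\sqrt{1+H^*H}\Bigr)=\frac w2\dim T_w-w\,{\rm rank}(P|_{T_w}).
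\]
The sum of the right side over $w$ is $\sum|a_j|-2r(\beta)$. With \eqref{e-B}, this proves \eqref{e-point}.

Step 2. By polar decomposition, choose an orthogonal endomorphism $U$ of $TN$ near $p$ with $\tr(U_pK)=\tn K$. Put $\kappa'=U\kappa$, so that $|\kappa'|=|\kappa|$ and ${\rm div}\,\kappa'(p)=\tn K$. For any section $u$ supported near $p$, invariant or not,
\[
0\leq\norm{\nabla u+s\kappa'\otimes u}^2=\norm{\nabla u}^2+s^2\norm{\,|\kappa|u}^2-s\int({\rm div}\,\kappa')|u|^2.
\]
By \eqref{e-point}, $q_s(u)\geq s\delta(p)\norm u^2$ for $u$ supported in a small neighbourhood of $p$, independent of $s$. Finitely many of these neighbourhoods cover $Z$. For $u$ vanishing on a fixed neighbourhood of $Z$, we have $q_s(u)\geq s\norm u^2$ when $s$ is large.

Take a corresponding finite partition $\sum\phi_j^2=1$, with each $d\phi_j$ compactly supported. Then, for some $c>0$,
\[
q_s(u)=\sum q_s(\phi_ju)-\sum\norm{\,|d\phi_j|u}^2\geq(cs-C)\norm u^2.
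\]
By \eqref{e-W}, $D^W_s$ has no invariant kernel for large $s$. The lemma follows from \eqref{e-braverman}.
\end{proof}

\section{Index theorem}

\begin{proposition}\label{p-local}
Let $v:\ol M\to\g$ be smooth and equivariant, with $\langle\mu,v\rangle>0$ on $X$. Then the zero set $Z$ of $\kappa$ is compact in $M$, and for every $V$,
\[
\chi_V(\ol M,E)=Q(E\otimes V,v;Z).
\]
\end{proposition}

\begin{proof}
On $X$ we have $\theta(\kappa)=\langle\mu,v\rangle>0$, so $Z\subset M$. Absorb $V$ into $E$. By Proposition~\ref{p-hodge}, the left side is the index of $D$ on $\mathcal D^G$. This is also the index of its bounded perturbation $D_s=D+s\Gamma$. Lemma~\ref{l-green} and \eqref{e-anti} give
\begin{equation}\label{e-M}
\norm{D_su}^2\geq s^2\norm{\,|\kappa|u}^2-Cs\norm u^2,\qquad u\in\mathcal D^G.
\end{equation}

Construct $W$ as in Section~\ref{s-W}. Let $\phi$ be an invariant cutoff function, equal to $1$ near $Z$, with compact support in the open set where $M$ and $W$ and their data agree. On $L^2(M,S)^G\oplus L^2(W,S)^G$, with the grading of the second summand reversed, consider
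\[
\mathbf D_s=\begin{pmatrix}D_s&s\phi\\ s\phi&-D^W_s\end{pmatrix}.
\]
This is an odd self-adjoint operator with compact resolvent. The off-diagonal part is bounded, so $\ind\mathbf D_s=\ind D_s-\ind D^W_s$.

The cross term in $\norm{\mathbf D_s(u_1,u_2)}^2$ is $2s\re(u_1,(D_s\phi-\phi D^W_s)u_2)$. The operator
\[
D_s\phi-\phi D^W_s=c(d\phi)+\phi(D-D^W)
\]
has order zero and does not depend on $s$. So, for $s\geq1$, \eqref{e-W} and \eqref{e-M} give
\[
\norm{\mathbf D_s(u_1,u_2)}^2\geq\sum_{j=1}^2\int\bigl(s^2(|\kappa|^2+\phi^2)-Cs(1+|\kappa|)\bigr)|u_j|^2.
\]
On both manifolds, $|\kappa|^2+\phi^2\geq c(1+|\kappa|)$ for some $c>0$. Hence $\mathbf D_s$ is invertible for large $s$, and \eqref{e-braverman} completes the proof.
\end{proof}

To evaluate the index, we recall the cohomological formula of Berline and Vergne \cite{BV}, in the form proved by Paradan and Vergne \cite{PV09}. We absorb the powers of $2\pi i$ into the differential $d_Y=d-2\pi i\,\iota_Y$, where $\iota_Y$ is contraction with the field generated by $Y\in\g^g$. For an invariant real one-form $\vartheta$, put
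\[
b(\vartheta)=\vartheta\int_0^\infty e^{t\,d_Y\vartheta}dt.
\]
Where the linear form $Y\mapsto\iota_Y\vartheta$ is nonzero, this is a form with generalized coefficients in $Y$, and $d_Yb(\vartheta)=-1$.

Let $\omega=\sum\zeta_jdx_j$ be the canonical form on $T^*M^g$, and let $\pi:T^*M^g\to M^g$ be the projection. For a transversally elliptic symbol $\sigma$, the formula reads
\begin{equation}\label{e-BPV}
(\ind\sigma)(ge^Y)=\int_{T^*M^g}\pi^*\Lambda_g(Y)\,{\rm Ch}_g(\sigma)(Y)\,\bigl(\psi-d\psi\wedge b(\omega)\bigr).
\end{equation}
The equivariant Chern form ${\rm Ch}_g(\sigma)$ may be taken with support in any neighbourhood of the set where $\sigma$ is not invertible. On that support, $\psi$ is a compactly supported invariant function equal to $1$ near the covectors conormal to the orbits. The closed form $\Lambda_g$ does not depend on $\sigma$ and is the same as for elliptic symbols. For the Dolbeault symbol $\sigma_0=c(\zeta)$, the usual comparison of Thom classes gives
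\begin{equation}\label{e-thom}
\Lambda_g\,\pi_*{\rm Ch}_g(\sigma_0)=\mathcal A_g\quad\text{modulo $d_Y$-exact forms}.
\end{equation}
The same pair of facts is used in \cite{Fi}.

\begin{proof}[Proof of Theorem~\ref{t-index}]
Proposition~\ref{p-local} with $v=\mu$ shows that $\Theta=\ind\sigma$ for $\sigma=c(\zeta-\kappa)$. In \eqref{e-BPV}, translate the fibres by $\kappa$, which is tangent to $M^g$. This replaces $\sigma$ by $\sigma_0$ and $\omega$ by $\vartheta_0=\omega+\pi^*\kappa$. Put $\vartheta_1=\pi^*\theta$.

Choose a closed invariant collar of $X$ on which $\mu\neq0$. Take ${\rm Ch}_g(\sigma_0)$ with support in $\{|\zeta|<\varepsilon\}$, where $\varepsilon<|\kappa|$ on the collar. Take $\psi$ to be the pullback of an invariant function with compact support in $M$, equal to $1$ near the closure of the complement of the collar.

For $x\in M^g$ in the collar and $|\zeta|<\varepsilon$, evaluation at $Y=\mu(x)\in\g^g$ gives
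\[
\iota_Y\vartheta_0=\zeta(\kappa)+|\kappa|^2>0,\qquad \iota_Y\vartheta_1=|\mu|^2>0.
\]
So for $t_0,t_1\geq0$, the linear form $Y\mapsto\iota_Y(t_0\vartheta_0+t_1\vartheta_1)$ has norm at least $c(t_0+t_1)$. The double integral defining $b(\vartheta_0)b(\vartheta_1)$ therefore converges against test functions of $Y$, and
\[
d\psi\wedge\bigl(b(\vartheta_1)-b(\vartheta_0)\bigr)=d_Y\bigl(d\psi\wedge b(\vartheta_0)b(\vartheta_1)\bigr).
\]
By Stokes' theorem we may replace $\vartheta_0$ by $\vartheta_1$. Integrating over the fibres and using \eqref{e-thom}, we get
\[
\Theta(ge^Y)=\int_{M^g}\mathcal A_g(Y)\bigl(\psi-d\psi\wedge b(\theta)\bigr).
\]
Finally, $\psi-d\psi\wedge b(\theta)=1+d_Y((1-\psi)b(\theta))$. Stokes' theorem on $\ol M{}^g$ gives \eqref{e-index}.
\end{proof}

\section{Reduction to the boundary}

\subsection{The orbit and the cone}
Fix a maximal abelian subalgebra $\mathfrak t\ni\lambda$. Since $V$ is irreducible, the highest weights of $V|_{G^0}$ are all conjugate under $G$. For $\eta\in O$, put
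\[
L_\eta=\{w\in V;\ \eta\cdot w=i|\eta|^2w\}.
\]
On each component of $O$, the bundle $L$ is a sum of copies of the Borel--Weil line bundle. An element $\beta\in\g_\eta$ acts on $L_\eta$ by $i\langle\eta,\beta\rangle$.

Give $O$ the invariant complex structure for which $T^{1,0}_\lambda O$ has the weights $\alpha$ with $\alpha(\lambda)>0$. By the Borel--Weil--Bott theorem, $H^0(O,L)=V$ and the higher cohomology vanishes. The Hodge homotopy of $(O,L)$, applied with parameters in $\ol M$, is equivariant and anticommutes with $\db_M$. Therefore
\begin{equation}\label{e-shift}
\chi_V(\ol M,E)=\chi_\C(\ol M\times O,E\boxtimes L),
\end{equation}
where $\C$ is the trivial representation. The diagonal action on $\ol M\times O$ satisfies Assumption~\ref{a}, with the same $\mu$.

\begin{lemma}\label{l-cone}
Each point of $Z\subset\hat X\times O$ is conjugate to a point $(t,x,\lambda)$ for which $\beta=t\mu(x)-\lambda$ lies in $\mathfrak t$. At such a point, $-\beta$ is the orthogonal projection of $\lambda$ onto $\mathfrak t_x=\mathfrak t\cap\g_x$. The sets $Z_0$ and $Z\setminus Z_0$ are compact, and $t|\mu(x)|\leq|\lambda|$ on $Z$.
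\end{lemma}

\begin{proof}
A point $(t,x,\eta)$ lies in $Z$ exactly when $\beta=t\mu(x)-\eta$ belongs to $\g_x\cap\g_\eta$. First conjugate $\eta$ to $\lambda$. Then use $G_\lambda$ to move $\beta$ into $\mathfrak t$. By definition $\mu(x)\perp\g_x$. So $\lambda=-\beta+t\mu(x)$ is the decomposition of $\lambda$ along $\mathfrak t_x\oplus\mathfrak t_x^\perp$.

Since $X$ is compact, only finitely many subspaces $\mathfrak t_x$ occur. Hence $|\beta|$ and $t|\mu(x)|$ take finitely many values on $Z$, and the values of $t|\mu(x)|$ lie in $(0,|\lambda|]$. As $|\mu|$ is bounded above and away from zero on $X$, the compactness follows.
\end{proof}

Note that $d\langle t\mu,\xi\rangle=-\iota_\xi d(t\theta)$. So if $\lambda$ is a regular value of $t\mu$, the action on $Z_0$ is locally free. Then (Q2) identifies $RR_V(X_\lambda,E)$ with an orbifold index, as stated in the introduction.

\subsection{Proof of Theorem~\ref{t-boundary}}
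(a) Identify an invariant collar of $X$ with $(-2\varepsilon,0]\times X$, the first coordinate being $\rho$. Choose a smooth function $\tau(\rho)$ that vanishes for $\rho\leq-\varepsilon$, has $\tau'>0$ for $\rho>-\varepsilon$, and satisfies $\tau(0)\min_X|\mu|>|\lambda|$. On $\ol M\times O$, put
\[
v=\tau(\rho)\mu(x)-\eta\quad\text{over a point $(\rho,x)$ of the collar},\qquad v=-\eta\quad\text{elsewhere}.
\]
Then $\langle\mu,v\rangle>0$ on $X\times O$.

The coordinate $t=\tau(\rho)$ identifies $\{\tau>0\}$ with $(0,\tau(0)]\times X\times O$, and $v$ with $v_\lambda$. By Lemma~\ref{l-cone}, the zero set of $\kappa$ is the disjoint union of $Z$ and a compact set $Z'\subset\{\tau=0\}$.

Retracting the collar onto $X$ deforms $E$ and $J$ to data defined by their restrictions to $X$. An almost complex structure extending $J|_{HX}$ is determined by $J\partial_t$, and the condition $\theta(J\partial_t)>0$ is convex. So, by (Q1), the contribution of $Z$ is $I_V(X,E)$. Proposition~\ref{p-local} and \eqref{e-shift} now give
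\[
\chi_V(\ol M,E)=I_V(X,E)+Q(E\boxtimes L,v;Z').
\]

Up to conjugation, a point of $Z'$ is $p=(x,\lambda)$ with $\lambda_M(x)=0$ and $\beta=-\lambda$. The weights of $\beta$ on $T^{1,0}_\lambda O$ are negative, and their absolute values add up to $r(\beta)$. The weights of $\beta$ on $E_x\otimes L_\lambda$ are $-\nu-|\lambda|^2$, where $i\nu$ runs through the eigenvalues of $\lambda$ on $E_x$. By \eqref{e-delta} and the hypothesis,
\[
\delta(p)\geq|\lambda|^2+\min\nu>0.
\]
Lemma~\ref{l-vanish} shows that $Z'$ contributes nothing.

For trivial $E$ we have $\nu=0$, so the hypothesis holds for every $\lambda\neq0$. In general, $\lambda$ acts on $E_x$ as $\nabla_{\lambda_M}-\Lie_\lambda$, so $|\nu|\leq C|\lambda|$. The hypothesis then holds for $|\lambda|>C$, which leaves out finitely many $V$.

\smallskip
(b) We must show that $Q(L,v_\lambda;Z\setminus Z_0)=0$. If the action on $X$ is locally free, then $Z=Z_0$. Otherwise, take $p=(t,x,\lambda)$ as in Lemma~\ref{l-cone}, with $\beta\neq0$. The weight of $\beta$ on $L_\lambda$ is $\langle\lambda,\beta\rangle=-|\beta|^2$, so
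\begin{equation}\label{e-cone}
\delta(p)=|\beta|^2+\sum_{a_j<0}|a_j|-r(\beta).
\end{equation}
If $G^0$ is abelian, then $r(\beta)=0$ and $\delta(p)>0$.

Suppose that $X$ is weakly pseudoconvex. Since $d\theta=2i\partial\db\rho$, we have $-i\,d\theta(U,\ol U)\leq0$ for $U\in T^{0,1}X$. Let $\mathfrak n\subset\g_\C$ be the sum of the root spaces with $\alpha(\mu(x))<0$. For $0\neq\xi=\sum\xi_\alpha\in\mathfrak n$, the vector $\xi_X(x)$ lies in $\C H_xX$, because $\mu(x)\in\mathfrak t$. Cartan's formula gives $d\theta(\xi_X,\xi'_X)=-\langle\mu,[\xi,\xi']\rangle$. Hence, at $x$,
\[
-i\,d\theta(\xi_X,\ol{\xi}_X)=-\sum\alpha(\mu(x))|\xi_\alpha|^2>0.
\]
So $\xi_X(x)\notin T^{0,1}_xX$. The map $\xi\mapsto\xi_X(x)^{1,0}$ therefore embeds $\mathfrak n$ in $T^{1,0}_xX$, and it commutes with $\beta$.

Now let $\alpha$ be a root with $\alpha(\beta)<0$. If $\alpha(\lambda)>0$, its root space occurs in $T^{1,0}_\lambda O$. If not, then $t\alpha(\mu(x))=\alpha(\lambda)+\alpha(\beta)<0$, and its root space occurs in $T^{1,0}_xX$. Thus $\sum_{a_j<0}|a_j|\geq r(\beta)$, and \eqref{e-cone} is again positive. In both cases Lemma~\ref{l-vanish} applies.

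\smallskip
(c) Let $\lambda$ vary on a fixed ray. Only finitely many $\mathfrak t_x$ occur, so Lemma~\ref{l-cone} gives $|\beta|\geq c|\lambda|$ on $Z\setminus Z_0$, with $c>0$ depending on the ray. For the bundle $E\boxtimes L$ we have $\delta(p)\geq|\beta|^2-C|\beta|$ there. This is positive for large $\lambda$. Apply Lemma~\ref{l-vanish} and part (a). \qed

\section{Circle actions}

\begin{proof}[Proof of Theorem~\ref{t-circle}]
Let $v=-1$ outside a thin collar of $X_+$. In the collar, let $v$ be a nondecreasing function of $\rho$ with one simple zero and with $v=1$ on $X_+$. Then $\mu v>0$ on all of $X$. The zero set of $\kappa=vT$ consists of the fixed components $F$ and a parallel copy of $X_+$. By (Q3), the components $F$ contribute $[z^m]_\infty\Phi$ in Proposition~\ref{p-local}.

Along the copy of $X_+$, the function $v$ increases outwards. Also $J$ sends the outward normal to a positive multiple of $T$, modulo the complex tangent space. By (Q1) and (Q2), the contribution is the index of the Dirac operator of $T^{*0,\bullet}X\otimes E\otimes\C_m$ on $X_+/S^1$. This operator has the same principal symbol as $\sqrt2(\db_b+\db_b^*)$ on $\Omega^{0,\bullet}_m(X_+,E)$. Its index is therefore $\chi_{b,m}(X_+,E)$.

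For the second formula, let $v=1$ outside a thin collar of $X_-$, decreasing to $-1$ on $X_-$. Both the normal derivative of $v$ and $\theta(T)$ change sign, so the same argument applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c}]
Consider a factor $(1-z^ae^{-x})^{-1}$ in \eqref{e-Phi}, with $x$ nilpotent. As $z\to\infty$, it tends to $1$ if $a<0$ and to $0$ if $a>0$. It also has a finite limit as $z\to0$. So for trivial $E$, the function $\Phi$ is regular at $0$ and at $\infty$, and $\Phi(\infty)$ is the sum in \eqref{e-zero}.

Theorem~\ref{t-circle} now gives \eqref{e-zero}, the vanishing for $m<0$, and the first equality in \eqref{e-kawasaki}. The complex $(\Omega^{0,\bullet}_m(X),\db_b)$ is the Dolbeault complex of the orbifold line bundle $(X\times\C_m)/S^1$ on $X/S^1$, whose Chern form is $m\,d\theta/2\pi$. The second equality in \eqref{e-kawasaki} is Kawasaki's Riemann--Roch theorem \cite{Ka} for this bundle, with the integrals over the twisted sectors $X^g/S^1$ written as $\frac1{2\pi}\int_{X^g}\theta\wedge(\cdot)$.
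\end{proof}

\end{document}
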